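\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\dD}{d_{\mathcal D}}
\newcommand{\ch}{{\rm ch}_g}
\newcommand{\Td}{{\rm Td}_g}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\hK}{\widehat K}

\begin{document}

\title{The higher arithmetic Lefschetz-Riemann-Roch theorem\\ without the immersion formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.} We give a short proof of S. Tang's Lefschetz-Riemann-Roch theorem for higher equivariant arithmetic K-groups, with the same hypotheses and the same direct image maps. From the theory of analytic torsion we use only the construction of the torsion forms and their differential equation. The anomaly formula, the composition formula, the Bismut-Ma immersion formula and the arithmetic localization sequence are not needed. They are replaced by a base change argument in ordinary cohomology. We also show that the $R$-genus term in the theorem is zero.

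\tableofcontents

\section{Introduction}

This article gives a new proof of the Lefschetz-Riemann-Roch theorem for higher equivariant arithmetic K-groups, which is due to S. Tang \cite[Theorem 4.2]{T3}. We begin with the results that lead to it.

For a smooth projective variety with an automorphism of finite order, Donovan \cite{Do} showed that direct images in equivariant $K_0$ can be computed on the fixed locus, after division by $\lambda_{-1}$ of the conormal bundle. Baum, Fulton and Quart \cite{BFQ} treated singular varieties, and K\"ock \cite{Ko} treated higher K-groups. For schemes with an action of a diagonalisable group such as $\mu_n$, Thomason \cite{Th2} derived the formula from his concentration theorem.

In Arakelov geometry, direct images involve analytic torsion. K\"ohler and Roessler \cite{KR} proved a fixed point formula for the arithmetic $K_0$-group, with a correction given by Bismut's equivariant $R$-genus, and Tang \cite{T1} proved a relative version. In \cite{T2} he defined higher groups $\hK_m(X,\mu_n)$ through the homotopy fibre of the equivariant regulator. Now let $f:X\to Y$ be an equivariant morphism of regular $\mu_n$-projective arithmetic schemes, smooth over the generic fibre, with trivial action on $Y$. Let $N$ be the normal bundle of $X_{\mu_n}$, and let $\rho$ be a prime of $R(\mu_n)=\Z[T]/(1-T^n)$ containing no $1-T^k$ with $0<k<n$. The theorem of \cite{T3} says that, for $m\geq1$, the diagram
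\begin{align}\label{main}
\xymatrix{
\hK_m(X,\mu_n)\ar[rr]^-{\Lambda_R\circ\tau}\ar[d]_{f_*} && \hK_m(X_{\mu_n},\mu_n)_\rho\otimes\Q\ar[d]^{{f_{\mu_n}}_*}\\
\hK_m(Y,\mu_n)\ar[rr]^-{\tau} && \hK_m(Y,\mu_n)_\rho\otimes\Q}
\end{align}
commutes. Here $\tau$ is restriction and $\Lambda_R=(1-R_g(N))\lambda_{-1}^{-1}(\ov N^\vee)$.

The proof in \cite{T3}, the only one we know of, rests on the arithmetic purity and concentration theorems of \cite{T2} and on three analytic results. These are the anomaly formula, a formula for composed submersions, and the immersion formula of Bismut and Ma \cite{BM}. Each is needed with functorial primitives, which X. Ma constructs in the appendix to \cite{T3}.

Our proof uses none of these results. Write $\iota:Z=X_{\mu_n}\to X$ and $h=f\circ\iota$. Thomason's theorem for the algebraic $K_0$ reduces (\ref{main}) to the projection formula
$$f_*(\iota_*b\cdot\hat x)=h_*(b\cdot\tau\hat x),\qquad b\in K_0(Z,\mu_n).$$
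The difference of the two sides comes from a cohomology class $\Delta(x)$ on $Y(\C)$, where $x$ is the algebraic class underlying $\hat x$. We do not compute $\Delta$. Instead we define it after every base change $S\to Y_\C$ and take $S=Z_\C$. Up to a harmless factor, $x$ is the direct image from $X\times_YZ$ of a product $e\cdot y$. Here $e$ is the $K_0$-class of the graph of $\iota$, and $y$ comes from the new base. On such a product $\Delta$ is a multiple of the regulator of $y$, and this regulator vanishes because $\hat x$ comes from the homotopy fibre. For the same reason the operator $R_g(N)$ is zero.

Several ingredients have precedents. Holmstrom and Scholbach \cite{HS} proved a non-equivariant higher arithmetic Riemann-Roch theorem for direct images defined by motivic homotopy theory. Scholbach \cite{Sch} observed that analytic torsion plays no part on the homotopy fibre portion of $\hK_0$. Burgos Gil, Freixas i Montplet and Li\c tcanu \cite{BFL} study torsion classes through their formal properties, and they use the diagonal of projective space for this purpose. Our multiplicative complex is a version of the Thom-Whitney complex of \cite{BW,BG}. Lemma~\ref{alt} is a variant of the comparison with Wang's forms in \cite{Roe,BFT}, and Lemma~\ref{star} is close to Takeda's product formula \cite{Ta}. Lemma~\ref{push} adapts the deformation argument of Baum, Fulton and MacPherson \cite{BFM}.

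Section 2 recalls the definitions and proves the product identities we need. Section 3 contains the base change argument. In Section 4 we state the theorem, prove the projection formula and conclude.

\section{Higher equivariant arithmetic K-groups}

\subsection{The Deligne complex and a multiplicative model}

Let $M$ be a smooth projective complex variety, not necessarily connected. Forms are complex valued. We call $p-q$ the \emph{excess} of a form of type $(p,q)$, and we let $\pi_k$ be the projection onto the components whose excess has absolute value $<k$. Let $\cD_0(M)$ be the space of closed forms of excess $0$. For $k\geq1$, let $\cD_k(M)$ be the space of forms which are fixed by $\pi_k$ and whose degree has the parity of $k-1$. Thus $\cD_1(M)$ consists of all sums of $(p,p)$-forms. Set
$$\dD=-2\partial\bar\partial\ \text{ on }\cD_1,\qquad \dD=-\pi_{k-1}d\ \text{ on }\cD_k\quad(k\geq2).$$
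This is the complexification of the truncated Deligne complex $\bigoplus_pD^{2p-*}(M,p)$ of \cite{Bu}; a form of degree $2p-k-1$ in $\cD_k$ has weight $p$. We write $\equiv$ for congruence modulo the image of $\dD$.

In the product $\bullet$ of this complex, $\cD_0$ acts by the wedge product. For $u\in\cD_1$ and $v\in\cD_k$ with $k\geq1$, one has
$$u\bullet v=u\wedge r(v)-r(u)\wedge v,$$
where $r(v)$ is the part of $dv$ of excess $k$ minus its part of excess $-k$. For $k\geq2$, Hodge theory gives the usual description of Deligne cohomology:
\begin{align}\label{hodge}
H_k(\cD_*(M))=\bigoplus_{|p-q|<k,\ p+q+k\text{ odd}}H^{p,q}(M)\ \subset\ H^*(M,\C).
\end{align}
Here a closed form of pure type corresponds to its de Rham class. So (\ref{hodge}) respects pull-backs and multiplication by $\cD_0$.

For a form $\beta=\beta'+dt\wedge\beta''$ on $[-1,1]\times M$, with $\beta',\beta''$ free of $dt$, put $\int\beta=\int_{-1}^1\beta''dt$. Let $\beta_\pm$ be the restrictions of $\beta$ to $t=\pm1$. Then
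\begin{align}\label{stokes}
d{\textstyle\int}\beta+{\textstyle\int}d\beta=\beta_+-\beta_-.
\end{align}
Let $\cT_k(M)$ consist of those $\beta$ whose degree has the parity of $k$, and for which all components of $\beta_+$ have excess $\geq k$ and all components of $\beta_-$ have excess $\leq-k$. Clearly $\cT_j\wedge\cT_k\subset\cT_{j+k}$ and $d\cT_k\subset\cT_{k-1}$. For $k\geq1$ define
$$I:\cT_k(M)\to\cD_k(M),\qquad I\beta=\tfrac12\pi_k{\textstyle\int}\beta.$$
By (\ref{stokes}), $\dD(I\beta)=I(d\beta)$ if $k\geq2$. To $u\in\cD_1(M)$ we attach
$$\wt u=dt\wedge u+(t+1)\partial u+(t-1)\bar\partial u\ \in\cT_1(M).$$
Then $I\wt u=u$ and $d\wt u=\dD u$. The map $u\mapsto\wt u$ commutes with pull-backs, fibre integrals and multiplication by $\cD_0$. The next lemma serves only to translate the definitions of \cite{Roe,T3} into this notation.

\begin{lem}\label{alt}
For $u_1,\dots,u_k\in\cD_1$ we have the pointwise identity
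$$\sum_{\sigma\in\mathfrak S_k}(-1)^\sigma u_{\sigma(1)}\bullet(u_{\sigma(2)}\bullet(\cdots\bullet u_{\sigma(k)}))=k!\,I(\wt u_1\wedge\cdots\wedge\wt u_k).$$
\end{lem}
\begin{proof}
The case $k=1$ is clear, so let $k\geq2$. Put $P=\frac12\int\wt u_1\cdots\wt u_k$, which is fixed by $\pi_k$, and define $P_j$ in the same way with $u_j$ omitted. By induction it suffices to show that $\sum_j(-1)^{j-1}u_j\bullet P_j=kP$.

Write $\wt u_j=dt\wedge u_j+a_j$ with $a_j=t\,du_j+r(u_j)$, and put $A_j(t)=\prod_{l\neq j}a_l$. Then $P=\frac12\sum_j(-1)^{j-1}u_j\int_{-1}^1A_j\,dt$. By (\ref{stokes}),
$$r(P_j)=\tfrac12\big(A_j(1)+A_j(-1)\big)=\tfrac12\int_{-1}^1\Big(A_j+t\frac{\partial A_j}{\partial t}\Big)dt.$$
Hence, with the middle factor in the $l$-th place,
\begin{align*}
\sum_j(-1)^{j-1}u_j\wedge r(P_j)&=P+\tfrac12\sum_l{\textstyle\int}\wt u_1\cdots(t\,du_l)\cdots\wt u_k,\\
-\sum_l(-1)^{l-1}r(u_l)\wedge P_l&=\tfrac12\sum_l{\textstyle\int}\wt u_1\cdots r(u_l)\cdots\wt u_k.
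\end{align*}
The sum of the right hand sides is $P+\frac12\sum_l\int\wt u_1\cdots a_l\cdots\wt u_k=P+(k-1)P$.
\end{proof}

Let $\square^k=(\PP^1)^k$, with coordinates $z_l$, and put $\ell_l=\log|z_l|$. For $\phi\in\cT_j(M\times\square^k)$ set
$$\langle\phi\rangle=\frac1{(2\pi i)^k}\int_{\square^k}\phi\wedge\wt\ell_1\wedge\cdots\wedge\wt\ell_k\ \in\cT_{j+k}(M).$$
The operator $C_k$ of \cite{T3} is $-(-\frac12)^{k-1}$ times the sum in Lemma~\ref{alt}. So for $\phi\in\cD_0$ and $\theta\in\cD_1$ on $M\times\square^k$, the two kinds of integrals used there are
\begin{align}\label{dict}
\begin{split}
\frac{(-1)^k}{2\,k!(2\pi i)^k}\int_{\square^k}\phi\wedge C_k(2\ell_1,\dots,2\ell_k)&=I\langle\phi\rangle\qquad(k\geq1),\\
\frac{(-1)^{k+1}}{(k+1)!(2\pi i)^k}\int_{\square^k}C_{k+1}(\theta,2\ell_1,\dots,2\ell_k)&=I\langle\wt\theta\rangle.
\end{split}
\end{align}

\subsection{Bott-Chern forms and the module structure}

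Let $\mu_n$ act on $M$, and fix a primitive $n$-th root of unity $\zeta$. All bundles are equivariant and all metrics are invariant. The equivariant Chern and Todd forms $\ch$ and $\Td$ are taken without factors $2\pi i$, and they lie in $\cD_0(M_{\mu_n})$.

A $k$-cube is a diagram of hermitian bundles indexed by $\{-1,0,1\}^k$ whose edges are short exact sequences. Let $Q_k(M)$ be the $\Q$-vector space spanned by the $k$-cubes, modulo the degenerate ones. Its differential is
$$d=\sum_l(-1)^{l-1}d_l,\qquad d_l=\partial_l^0-\partial_l^{-1}-\partial_l^1,$$
where the $\partial_l^j$ are the faces.

Burgos and Wang \cite[Section 3]{BW} attach to a $k$-cube $x$ a hermitian bundle $\tr x$ on $M\times\square^k$. In their notation it is the orthogonal sum of the terms of ${\rm tr}_k(\lambda x)$. It is built functorially from $x$ by orthogonal sums, quotient metrics and twists by the Fubini-Study bundles $\mathcal O(1)$, and $\tr x=x$ for $k=0$. The following hold up to natural isometry.
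\begin{itemize}
\item[(B1)] $\tr$ commutes with pull-backs, and $\tr(x\otimes x')=\tr x\boxtimes\tr x'$.
\item[(B2)] $\tr x|_{z_l=0}-\tr x|_{z_l=\infty}=\tr(d_lx)$, after splitting orthogonal sums and cancelling equal terms.
\item[(B3)] If $x$ is degenerate in direction $l$, then $\tr x$ is invariant under $z_l\mapsto1/z_l$.
\end{itemize}

Call a rule $x\mapsto\phi(x)\in\cT_j(M'\times\square^k)$ \emph{cubical} if it satisfies (B2) and (B3) as identities of forms. Then $\langle\phi(x)\rangle=0$ for degenerate $x$, because $\wt\ell_l$ changes sign under $z_l\mapsto1/z_l$. Moreover $d\wt\ell_l=2\pi i(\delta_{z_l=0}-\delta_{z_l=\infty})$ as currents. Since the $\wt\ell_l$ are singular in separate variables, the Leibniz rule applies and gives
\begin{align}\label{leib}
d\langle\phi(x)\rangle=\langle d\phi(x)\rangle+(-1)^j\langle\phi(dx)\rangle.
\end{align}
In particular $\Omega(x)=\langle\ch(\tr x)\rangle$ satisfies $d\Omega(x)=\Omega(dx)$. By (\ref{dict}), the higher Bott-Chern form of a cube of degree $\geq1$ is $\ch(x)=I\Omega(x)$. Thus $\ch:Q_*(M)\to\cD_*(M_{\mu_n})$ is a chain map.

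\begin{defn}
An \emph{arithmetic cycle} of degree $m\geq1$ is a pair $(x,\alpha)$ in $Q_m(M)\oplus\cD_{m+1}(M_{\mu_n})$ with $dx=0$ and $\ch(x)=\dD\alpha$. For $u\in\cD_1(M_{\mu_n})$ and any $x\in Q_k(M)$ we put
$$u\star x=I\big(\wt u\wedge\Omega(x)\big)\ \in\cD_{k+1}(M_{\mu_n}).$$
\end{defn}

\begin{lem}\label{star}
{\rm(i)} $\dD(u\star x)+u\star dx=\dD u\wedge\ch(x)$.

{\rm(ii)} If $\varepsilon$ is a $1$-cube, then $\ch(\varepsilon\otimes x)=\ch(\varepsilon)\star x$.

{\rm(iii)} If $(x,\alpha)$ is an arithmetic cycle, then $u\star x\equiv\dD u\wedge\alpha$. In particular $u\star x\equiv0$ when $\dD u=0$.
\end{lem}
\begin{proof}
(i) For $k=0$ we have $u\star x=u\wedge\ch(x)$, and the claim is clear. For $k\geq1$, apply $I$ to the Leibniz rule for $\wt u\wedge\Omega(x)$.

(ii) By (B1) and Fubini's theorem, $\Omega(\varepsilon\otimes x)=\Omega(\varepsilon)\wedge\Omega(x)$. Also $\Omega(\varepsilon)=\wt{\ch(\varepsilon)}$, because $\ch(\varepsilon)=\frac1{2\pi i}\int_{\PP^1}\ch(\tr\varepsilon)\,\ell_1$.

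(iii) The form $\beta=\Omega(x)\in\cT_m$ is closed, and $I\beta=\dD\alpha$ means that $\pi_m(\int\beta+2d\alpha)=0$. By parity we can therefore write
$${\textstyle\int}\beta+2d\alpha=b_+-b_-,$$
where $b_+$ has excess $\geq m+1$ and $b_-$ has excess $\leq-m-1$. Applying $d$ gives $\beta_+-\beta_-=db_+-db_-$. As $m\geq1$, comparison of excesses shows that $\beta_-=db_-$. Put
$$\gamma=b_-+\int_{-1}^t\beta+d\big((t+1)\alpha\big).$$
Then $d\gamma=\beta$ and $\gamma_\pm=b_\pm$. So $\gamma\in\cT_{m+1}$, and $I\gamma=\alpha$. It follows that
$$\dD I(\wt u\wedge\gamma)=I(\dD u\wedge\gamma-\wt u\wedge\beta)=\dD u\wedge\alpha-u\star x.$$
\end{proof}

Now let $X$ be a regular $\mu_n$-projective arithmetic scheme over an arithmetic ring $(D,\Sigma,F_\infty)$. So $X$ is projective with smooth generic fibre, and it has an equivariant very ample line bundle. Define $Q_*(X)$ with $F_\infty$-invariant metrics. Then $\ch$ takes values in the subcomplex of $\cD_*(X_{\mu_n}(\C))$ defined by the usual reality conditions. This subcomplex is the fixed part of a finite group of real-linear automorphisms. By averaging, an element of it which is a boundary in $\cD_*$ is a boundary in the subcomplex. So we may ignore the reality conditions when we prove congruences.

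For $m\geq1$, the group $\hK_m(X,\mu_n)$ is $\pi_{m+1}$ of the homotopy fibre of the map induced by $\ch$ on Waldhausen's $S$-construction \cite{T2}. By McCarthy's theorem \cite{Mc}, the rational K-groups of an exact category are naturally the homology groups of its complex $Q_*$. So, by the five lemma, $\hK_m(X,\mu_n)_\Q$ is the group of arithmetic cycles of degree $m$ modulo the boundaries
$$d(x',\alpha')=\big(dx',\ \ch(x')-\dD\alpha'\big).$$
The maps in (\ref{main}) are defined from chain maps and chain homotopies, and the target is a $\Q$-vector space. We may therefore work with this description throughout. The map $\tau$ restricts $x$ to $X_{\mu_n}$ and keeps $\alpha$. A hermitian bundle acts by
$$\ov V\cdot(x,\alpha)=\big(\ov V\otimes x,\ \ch(\ov V)\wedge\alpha\big),$$
and $R(\mu_n)$ acts through the characters of $\mu_n$ with their trivial metrics.

\begin{cor}\label{module}
This action makes $\hK_m(X,\mu_n)_\Q$ a $K_0(X,\mu_n)$-module.
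\end{cor}
\begin{proof}
Let $\varepsilon$ be a short exact sequence with arbitrary metrics, and let $(x,\alpha)$ be an arithmetic cycle. Lemma~\ref{star} gives $\ch(\varepsilon\otimes x)\equiv\ch(d\varepsilon)\wedge\alpha$. Hence $d\varepsilon\cdot(x,\alpha)$ is homologous to the boundary $d(\varepsilon\otimes x,0)$, and the action factors through $K_0$.

It is unital and associative because naturally isometric exact functors $F,G$ may be interchanged. Indeed, for a cycle $x$ the chain $(Fx\to Gx\to0)$ has boundary $Gx-Fx$, and its Bott-Chern form is zero by (B3).
\end{proof}

\subsection{Analytic torsion and direct images}

Let $f:M\to S$ be a smooth equivariant morphism of smooth projective complex varieties, with trivial action on $S$. Taking invariants in the tangent spaces shows that $h:M_{\mu_n}\to S$ is smooth. Let $h_!$ be the fibre integral along $h$, divided by $(2\pi i)^{\dim(M_{\mu_n}/S)}$.

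Fix a K\"ahler fibration $\omega$, that is, an invariant closed real $(1,1)$-form on $M$ which is K\"ahler on the fibres. Direct images of $f$-acyclic hermitian bundles $\ov E$ carry the $L^2$-metric. Up to a rescaling in each degree, the torsion form $T_g(\omega,\ov E)\in\cD_1(S)$ of \cite{BK} and \cite[Definition 2.11]{Ma} is
$$\mathcal M\big({\rm Tr_s}[gN_\nu e^{-B_\nu^2}]\big),\qquad
\mathcal M(F)=-\frac{\partial}{\partial s}\Big|_{s=0}\frac1{\Gamma(s)}\Big(\int_0^1+\int_1^\infty\Big)F(\nu)\nu^{s-1}d\nu.$$
The two integrals are continued separately in $s$. The Bismut superconnection $B_\nu$ depends on $\omega$ only through the fibre metrics and the $\omega$-orthogonal complement of $Tf$. The operator $N_\nu$ is the number operator plus $i\omega^H/\nu$, where $\omega^H$ is the horizontal part of $\omega$. By \cite[Theorems 2.9 and 2.12]{Ma}, the forms ${\rm Tr_s}[ge^{-B_\nu^2}]$ lie in $\cD_0(S)$, their cohomology class does not depend on $\nu$, and
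\begin{align}\label{torsion}
\dD T_g(\omega,\ov E)=\ch(f_*\ov E)-h_!\big(\Td(\ov{Tf})\,\ch(\ov E)\big).
\end{align}
Three further properties can be read off from the definition.
\begin{itemize}
\item[(T1)] $T_g$ is additive for orthogonal sums and commutes with base change, since this is true of $B_\nu$ and $N_\nu$.
\item[(T2)] $T_g(\omega,\ov E\otimes f^*\ov F)=T_g(\omega,\ov E)\wedge\ch(\ov F)$, since the twist only adds the curvature of $\ov F$ to $B_\nu^2$.
\item[(T3)] For a closed real $(1,1)$-form $\eta$ on $S$, we have
$$T_g(\omega+f^*\eta,\ov E)=T_g(\omega,\ov E)+\eta\wedge\sigma(\ov E),$$
where $\sigma(\ov E)\in\dD\cD_1(S)$ is independent of $\eta$ and commutes with base change.
\end{itemize}
For (T3), note that $B_\nu$ is unchanged while $N_\nu$ increases by $i\eta/\nu$. So $\sigma(\ov E)$ is a rescaling of $\mathcal M(\nu^{-1}{\rm Tr_s}[ge^{-B_\nu^2}])$. This form is closed, and its cohomology class is a multiple of $\mathcal M(\nu^{-1})$. That number is $0$, the two integrals being $\pm1/(s-1)$. Now apply the $\partial\bar\partial$-lemma.

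Let $\eta_k$ be the product Fubini-Study form on $\square^k$. For an $f$-acyclic $k$-cube $x$, the bundles $f_*\tr x$ and $\tr f_*x$ are canonically isomorphic. So they form a $1$-cube $H(x)=(f_*\tr x\to\tr f_*x\to0)$ on $S\times\square^k$. Put
$$\theta(x)=\ch(H(x))+T_g(\omega+\eta_k,\tr x),\qquad \Pi_f(x)=I\big\langle\wt{\theta(x)}\big\rangle.$$
By (\ref{dict}) and Fubini's theorem, the two summands give the maps $\Pi'$ and $\Pi''$ of \cite[Section 2.2]{T3}. So $\Pi_f$ is the analytic torsion for cubes defined there, following \cite{Roe}. The rule $x\mapsto\wt{\theta(x)}$ is cubical by (T1) and the naturality of (B2) and (B3). Hence (\ref{leib}) and (\ref{torsion}) give
\begin{align}\label{homotopy}
\dD\Pi_f(x)+\Pi_f(dx)=\ch(f_*x)-h_!\big(\Td(\ov{Tf})\,\ch(x)\big).
\end{align}

\begin{lem}\label{Pi}
{\rm(i)} $\Pi_f$ commutes with base change, and $\Pi_f(x\otimes f^*\ov F)=\Pi_f(x)\wedge\ch(\ov F)$ for every hermitian bundle $\ov F$ on $S$.

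{\rm(ii)} Let $\ov E$ be an $f$-acyclic bundle, and let $y\in Q_m(S)$ satisfy $dy=0$. Then $\Pi_f(\ov E\otimes f^*y)\equiv\Pi_f(\ov E)\star y$.
\end{lem}
\begin{proof}
The $L^2$-metric commutes with base change and with twists by bundles from $S$. So (i) follows from (B1), (T1) and (T2).

For the same reason the map in $H(\ov E\otimes f^*y)$ is an isometry, and this cube contributes nothing. Write $\sigma(\ov E)=\dD v$. Since $\Pi_f(\ov E)=T_g(\omega,\ov E)$, properties (T1)--(T3) give
$$\theta(\ov E\otimes f^*y)=\big(\Pi_f(\ov E)+\eta_m\wedge\dD v\big)\wedge\ch(\tr y).$$
Therefore
$$\Pi_f(\ov E\otimes f^*y)=\Pi_f(\ov E)\star y+I(d\wt v\wedge\kappa),\qquad\kappa=dt\wedge\langle\eta_m\wedge\ch(\tr y)\rangle\in\cT_{m+1}(S).$$
The rule $x\mapsto\eta_k\wedge\ch(\tr x)$ is cubical, so $d\kappa=0$ by (\ref{leib}). The last term is thus $\dD I(\wt v\wedge\kappa)$.
\end{proof}

The following standard fact provides enough acyclic bundles.

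\begin{lem}\label{acyclic}
Let $f:X\to Y$ be an equivariant morphism of $\mu_n$-projective schemes over $D$ or $\C$, and let $V_j$ be finitely many bundles on $X$. The bundles $E$ for which all $V_j\otimes E$ are $f$-acyclic form an exact category with K-groups $K_*(X,\mu_n)$.
\end{lem}
\begin{proof}
This category is closed under extensions and under cokernels of admissible monomorphisms. Let $L$ be equivariant and very ample. Homogeneous generating sections of $L^l$ embed any $E$ as a subbundle of a sum of character twists of $E\otimes L^l$, and this sum lies in the category for large $l$. Iterating gives a coresolution of $E$. It terminates by dimension shifting, since $f_*$ has finite cohomological dimension. Now apply the dual of Quillen's resolution theorem \cite[\S4]{Q}.
\end{proof}

Finally, let $f:X\to Y$ be as in (\ref{main}), with an invariant K\"ahler metric on $X(\C)$. The direct image of \cite[Section 2.3]{T3} is given on $f$-acyclic arithmetic cycles by
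\begin{align}\label{direct}
f_*(x,\alpha)=\Big(f_*x,\ h_!\big(\Td(\ov{Tf})\wedge\alpha\big)+\Pi_f(x)\Big).
\end{align}
It is $R(\mu_n)$-linear by Lemma~\ref{Pi}(i). As in \cite{T3}, we do not assume $f$ flat, and on $Y$ we allow cubes of hermitian coherent sheaves which are locally free on the generic fibre. Since $Y$ is regular, the resolution theorem shows that this changes neither $K_m$ nor $\hK_m$.

\section{A vanishing criterion by base change}

No metrics appear in this section. Let $f:X\to Y$ be a smooth equivariant morphism of smooth projective complex varieties, with trivial action on $Y$. By a \emph{base} we mean a smooth projective variety $S$ with trivial action and an arbitrary morphism $S\to Y$. Write $f_S:X_S=X\times_YS\to S$ and $A(S)=K_m(X_S,\mu_n)_\Q$.

Each $X_S$ is smooth and projective, so a morphism $q$ of bases induces maps $q^*$ and $q_*$ on $A$. We use three standard facts of equivariant K-theory \cite{Q,Th1}: the projection formula, base change for Tor-independent squares, and the projective bundle theorem.

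\begin{defn}
A \emph{linear family} is a collection of additive maps $\Delta_S:A(S)\to H^*(S,\C)$, one for each base, which commute with pull-backs and satisfy
$$\Delta_S(f_S^*c\cdot\xi)=\ch(c)\,\Delta_S(\xi)\qquad\text{for all }c\in K_0(S,\mu_n).$$
\end{defn}

\begin{lem}\label{push}
Let $\Delta$ be a linear family, let $q:S\to Y$ be a base and let $\xi\in A(S)$. If $\Delta_S(\xi)=0$, then $\Delta_Y(q_*\xi)=0$.
\end{lem}
\begin{proof}
Factor $q$ as a closed immersion $j:S\to M=\PP^e\times Y$ of positive codimension, followed by the projection $p$. Let $W$ be the blow-up of $M\times\PP^1$ along $S\times\{\infty\}$; it is a base. Its fibre over $0$ is $M$. Its fibre over $\infty$ is the sum of the exceptional divisor $P$ and the blow-up $M'$ of $M$ along $S$. The natural immersion $J:S\times\PP^1\to W$ misses $M'$. It meets $M$ transversally in $j(S)$, and it meets $P$ transversally in a section $j_\infty$ of $\varpi:P\to S$. These properties persist after pull-back along the smooth map $X_W\to W$.

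Hence $\Xi=J_*{\rm pr}_S^*\xi\in A(W)$ restricts to $j_*\xi$ over $M$ and to $0$ over $M'$. Over $P$ it restricts to
$$j_{\infty*}\xi=j_{\infty*}j_\infty^*\varpi^*\xi=f_P^*[j_{\infty*}\mathcal O_S]\cdot\varpi^*\xi.$$
So $\beta=\Delta_W(\Xi)$ restricts to zero on both $M'$ and $P$. Since $[M]=[M']+[P]$ in $H^2(W,\C)$, we get $\beta\cup[M]=0$. Pushing forward along $W\to M$ gives $\Delta_M(j_*\xi)=\beta|_M=0$.

By the projective bundle theorem, $j_*\xi=\sum_{k=0}^e[\mathcal O(-k)]\cdot p^*\xi_k$ with $\xi_k\in A(Y)$, and then $q_*\xi=\xi_0$. We have shown that $\sum_k\ch(\mathcal O(-k))\,p^*\Delta_Y(\xi_k)=0$. The classes $\ch(\mathcal O(-k))$ form a basis of $H^*(M,\C)$ over $H^*(Y,\C)$. Hence $\Delta_Y(\xi_0)=0$.
\end{proof}

\begin{prop}\label{graph}
Let $\Delta$ be a linear family. Regard the fixed locus $\iota:Z\to X$ as a base through $f\circ\iota$, and let $y\in K_m(Z,\mu_n)_\Q$. If $\Delta_Z(e\cdot f_Z^*y)=0$ for all $e\in K_0(X_Z,\mu_n)$, then $\Delta_Y(\iota_*y)=0$.
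\end{prop}
\begin{proof}
The graph $\Gamma=(\iota,{\rm id}):Z\to X_Z$ is an equivariant section of $f_Z$. So $\Delta_Z$ kills $\Gamma_*y=\Gamma_*(1)\cdot f_Z^*y$. The direct image of $\Gamma_*y$ on $X$ is $\iota_*y$, and Lemma~\ref{push} applies.
\end{proof}

\section{The Lefschetz-Riemann-Roch theorem}

\subsection{The statement}

Let $f:X\to Y$ be an equivariant morphism of regular $\mu_n$-projective arithmetic schemes which is smooth over the generic fibre, and assume that $\mu_n$ acts trivially on $Y$. The fixed point scheme $Z=X_{\mu_n}$ is regular \cite[Proposition 3.1]{Th2}. Let $\iota:Z\to X$ be the inclusion, let $\ov N$ be its normal bundle with any invariant metric, and put $h=f\circ\iota=f_{\mu_n}$. Choose invariant K\"ahler metrics on $X(\C)$ and $Z(\C)$; they need not be related. Let $\rho\subset R(\mu_n)$ be a prime containing no $1-T^k$ with $0<k<n$.

Bismut's genus $R_g(\ov N)$ is a closed characteristic form, regarded as an element of $\cD_1(Z(\C))$. By (\ref{dict}), the operator attached to it in \cite[Section 4.1]{T3} is
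\begin{align}\label{R}
\otimes R_g(N):\quad(x,\alpha)\longmapsto\big(0,\ -R_g(\ov N)\star x\big).
\end{align}
Put $\Lambda_R=({\rm Id}-\otimes R_g(N))\circ\lambda_{-1}^{-1}(\ov N^\vee)$. The last factor denotes the inverse of the action of $\sum_j(-1)^j\wedge^j\ov N^\vee$ on $\hK_m(Z,\mu_n)_\rho\otimes\Q$.

\begin{thm}[Tang]\label{LRR}
The diagram {\rm(\ref{main})} commutes for every $m\geq1$.
\end{thm}

We need Thomason's concentration theorem only in degree $0$ \cite[Th\'eor\`eme 2.1, Lemmes 3.2 and 3.3]{Th2}. It says that $\lambda_{-1}(N^\vee)$ is invertible in $K_0(Z,\mu_n)_\rho$, and that $\iota_*:K_0(Z,\mu_n)_\rho\to K_0(X,\mu_n)_\rho$ is bijective with inverse $\lambda_{-1}^{-1}(N^\vee)\cdot\iota^*$. Apply this to $1$ and clear denominators. We obtain $a\in K_0(Z,\mu_n)$ and $s\in R(\mu_n)\setminus\rho$ with
\begin{align}\label{thomason}
\iota_*a=s\ \text{ in }K_0(X,\mu_n),\qquad a/s=\lambda_{-1}^{-1}(N^\vee)\ \text{ in }K_0(Z,\mu_n)_\rho.
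\end{align}
The prime $\rho$ contains a cyclotomic factor of $1-T^n$, and by hypothesis this factor is $\Phi_n$. Hence $\ch(s)=s(\zeta)\neq0$.

\subsection{An arithmetic projection formula}

\begin{thm}\label{proj}
For $m\geq1$, $b\in K_0(Z,\mu_n)$ and $\hat x\in\hK_m(X,\mu_n)_\Q$, we have
$$f_*(\iota_*b\cdot\hat x)=h_*(b\cdot\tau\hat x)\quad\text{in }\hK_m(Y,\mu_n)_\Q.$$
\end{thm}

By additivity we may take $b$ to be the class of a bundle $U$. Choose a finite equivariant locally free resolution $V_\bullet\to\iota_*U$, and give $U$ and the $V_j$ arbitrary invariant metrics. We first compare the two sides on forms and on cubes.

On $Z(\C)$, the complex $\iota^*V_\bullet$ has homology $\wedge^jN^\vee\otimes U$. Also $Tf|_Z=Th\oplus N$, with $Th$ the fixed part, so that $\Td(Tf)\,\ch(\lambda_{-1}N^\vee)=\Td(Th)$ in cohomology. By the $\partial\bar\partial$-lemma there is a form $w\in\cD_1(Z(\C))$ with
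\begin{align}\label{w}
\dD w=\Td(\ov{Tf})\sum_j(-1)^j\ch(\ov V_j)-\Td(\ov{Th})\,\ch(\ov U).
\end{align}
We fix any such $w$.

Cut the resolution into sequences $0\to G_{j+1}\to V_j\to G_j\to0$, with $G_0=\iota_*U$. Call a bundle $E$ \emph{admissible} if all $V_j\otimes E$ are $f$-acyclic. Then all $G_j\otimes E$ are $f$-acyclic, by descending induction. So we have exact sequences
$$\chi_j(\ov E):\quad0\to f_*(G_{j+1}\otimes E)\to f_*(V_j\otimes E)\to f_*(G_j\otimes E)\to0,$$
whose terms are exact functors of $E$. Give $f_*(V_j\otimes E)$ and $f_*(G_0\otimes E)=h_*(U\otimes\iota^*E)$ their $L^2$-metrics. Give $f_*(G_{j+1}\otimes E)$ the metric induced from $f_*(V_j\otimes E)$. For an admissible $k$-cube $x$, we regard $\chi_j(x)$ as a $(k+1)$-cube with the new direction first. Then $\chi=\sum_j(-1)^j\chi_j$ satisfies
\begin{align}\label{chi}
d\chi(x)+\chi(dx)=\sum_j(-1)^jf_*(\ov V_j\otimes x)-h_*(\ov U\otimes\iota^*x).
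\end{align}

Over $\C$ the maps $f$ and $h$ are smooth, so every $G_j$ is flat over $Y_\C$. Hence the resolution stays exact on $X_S$ for every base $S\to Y_\C$. Pull back the metrics, the two K\"ahler fibrations and $w$ to $X_S$ and $Z_S$, and keep the same letters for them. Then (\ref{w}) and (\ref{chi}) hold over $S$. By flatness, admissibility is preserved by base change, and the terms of $\chi_j$ are locally free and commute with base change. For an admissible $k$-cube $x$ on $X_S$, define
\begin{align}\label{Delta}
\Delta_S(x)=\sum_j(-1)^j\Pi_f(\ov V_j\otimes x)-\Pi_h(\ov U\otimes\iota^*x)-\ch(\chi(x))+h_!(w\star x)
\end{align}
in $\cD_{k+1}(S)$.

\begin{lem}\label{family}
{\rm(i)} We have $\dD\Delta_S(x)+\Delta_S(dx)=0$. For $m\geq1$ the induced maps
$$K_m(X_S,\mu_n)_\Q\to H_{m+1}(\cD_*(S))\subset H^*(S,\C)$$
form a linear family.

{\rm(ii)} If $(y,\beta)$ is an arithmetic cycle on $S$, then $\Delta_S(e\cdot f_S^*y)=0$ in cohomology for all $e\in K_0(X_S,\mu_n)$.
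\end{lem}
\begin{proof}
(i) Let $c$ be the right hand side of (\ref{chi}). We compute the contribution of each term of (\ref{Delta}) to $\dD\Delta_S(x)+\Delta_S(dx)$. By (\ref{homotopy}) and (\ref{w}), the first two terms give $\ch(c)-h_!(\dD w\wedge\ch(x))$. The third gives $-\ch(c)$ by (\ref{chi}). The fourth gives $h_!(\dD w\wedge\ch(x))$ by Lemma~\ref{star}(i). These add up to zero.

By Lemma~\ref{acyclic}, McCarthy's theorem and (\ref{hodge}), we get the stated maps. Each term of (\ref{Delta}) commutes with base change, and is multiplied by $\ch(\ov F)$ when $x$ is twisted by $f_S^*\ov F$. This follows from Lemma~\ref{Pi}(i) for the first two terms, and from (B1) for the other two.

(ii) By Lemma~\ref{acyclic} we may assume that $e$ is the class of an admissible hermitian bundle $\ov E$. Put $x=\ov E\otimes f_S^*y$. We check term by term that
$$\Delta_S(x)\equiv\Delta_S(\ov E)\star y.$$
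For the first two terms this is Lemma~\ref{Pi}(ii). For the third it is Lemma~\ref{star}(ii), because $\chi_j(x)$ is isometric to $\chi_j(\ov E)\otimes y$. For the fourth, (B1) gives $\Omega(x)=\ch(\ov E)\wedge h^*\Omega(y)$, and so $h_!(w\star x)=h_!(w\wedge\ch(\ov E))\star y$.

Now $\dD\Delta_S(\ov E)=0$ by (i). Hence $\Delta_S(\ov E)\star y\equiv0$ by Lemma~\ref{star}(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{proj}]
By Lemma~\ref{acyclic}, we can represent $\hat x$ by an arithmetic cycle $(x,\alpha)$ with $x$ admissible. Write $\Delta=\Delta_{Y_\C}$. We first show that $\Delta(x)\equiv0$.

Take $a$ and $s$ as in (\ref{thomason}), and let $(y,\beta)$ be an arithmetic cycle on $Z$ representing $a\cdot\tau\hat x$. In algebraic K-theory,
$$\iota_*y=\iota_*(a\cdot\iota^*x)=\iota_*a\cdot x=s\cdot x,$$
and this remains true over $\C$. By Lemma~\ref{family}(ii) with $S=Z_\C$ and Proposition~\ref{graph}, $\Delta$ kills $\iota_*y$. Thus $s(\zeta)\Delta(x)\equiv0$, and so $\Delta(x)\equiv0$.

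By Corollary~\ref{module}, $\iota_*b$ acts as $\sum_j(-1)^j\ov V_j$. So (\ref{direct}), (\ref{w}) and (\ref{chi}) show that $f_*(\iota_*b\cdot\hat x)-h_*(b\cdot\tau\hat x)$ is represented by
$$\Big(d\chi(x),\ h_!(\dD w\wedge\alpha)+\sum_j(-1)^j\Pi_f(\ov V_j\otimes x)-\Pi_h(\ov U\otimes\iota^*x)\Big).$$
Subtracting the boundary $d(\chi(x),0)$ leaves
$$\big(0,\ \Delta(x)+h_!(\dD w\wedge\alpha-w\star x)\big).$$
This is a boundary, because $\Delta(x)\equiv0$ and, by Lemma~\ref{star}(iii), $w\star x\equiv\dD w\wedge\alpha$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{LRR}]
Since $\dD R_g(\ov N)=0$, Lemma~\ref{star}(iii) shows that the operator (\ref{R}) is zero. By Corollary~\ref{module} and (\ref{thomason}), $\Lambda_R$ is therefore multiplication by $a/s$. For $\hat x\in\hK_m(X,\mu_n)_\Q$, Theorem~\ref{proj} gives
$$s\cdot f_*\hat x=f_*(s\cdot\hat x)=f_*(\iota_*a\cdot\hat x)=h_*(a\cdot\tau\hat x).$$
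Dividing by $s$, we obtain $\tau f_*\hat x={f_{\mu_n}}_*(\Lambda_R\,\tau\hat x)$ in $\hK_m(Y,\mu_n)_\rho\otimes\Q$.
\end{proof}

\begin{rem}
This argument does not reprove the formulas of \cite{KR,T1} for $\hK_0$. That group contains hermitian bundles with non-zero Chern character. For these one needs the actual class of $\Delta(\ov E)$, which is what the immersion formula provides, and there the $R$-genus does contribute.
\end{rem}

\end{document}
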